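\documentclass[twoside,12pt]{article}

\usepackage{amssymb, amsmath, latexsym}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\def\e{\varepsilon}
\def\vf{\varphi}
\def\si{\sigma}
\def\La{\Lambda}
\def\Ga{\Gamma}
\def\cE{{\cal E}}
\def\cF{{\cal F}}
\def\cG{{\cal G}}
\def\cR{{\cal R}}
\def\hR{\mathbb{R}}
\def\one{{\bf 1}}
\def\pr{\mathop{\rm pr}}
\def\no{\noindent}
\def\ms{\medskip}
\def\bs{\bigskip}
\def\dfnn{\stackrel{\triangle}{=}}
\def\qed{\hfill \rule[0cm]{.25cm}{.25cm}\medskip}

\begin{document}

\title{\bf On the Monte Carlo Complexity of\\ Quadratic $g$-Expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}

\bs

We study how many evaluations of a path-dependent payoff a randomized
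algorithm needs in order to compute its $g$-expectation with error
$\e$, for a generator $g=g(z)$ of at most quadratic growth. We prove
that this number is polynomial in $1/\e$ and in the Lipschitz constant
of the payoff if and only if $g(z)=\nu\cdot z+\gamma|z|^2$, that is,
if and only if the $g$-expectation is linear or entropic. For
$g(z)=\mu|z|$, and for every generator with a corner at the origin,
the cost over bounded $1$-Lipschitz payoffs is
$\exp\{\Theta(\log^2(1/\e)/\log\log(1/\e))\}$, already for a
one-dimensional Brownian motion. For generators with a Lipschitz
gradient we give an algorithm whose cost on the same payoffs is
polynomial in $1/\e$, and which is optimal in order when the Lipschitz
constant is $1/\e$. It also follows that degenerate
Hamilton-Jacobi-Bellman equations cannot be solved at a cost
polynomial in the dimension and in $1/\e$.

\vspace{.5cm} \no {\bf Keywords:}\: Quadratic $g$-expectations, BMO,
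entropic risk measure, Monte Carlo methods, information-based
complexity, curse of dimensionality.

\eject

\section{Introduction}

This paper is about the cost of computing the {\it $g$-expectations}
of Peng \cite{Peng}, in the quadratic setting developed by Ma and Yao
\cite{MY}. These nonlinear expectations are defined by backward
stochastic differential equations (BSDEs). They represent a large
class of dynamic risk measures \cite{CHMP, HMPY}, utilities under
ambiguity \cite{CE}, and values of portfolio problems \cite{HIM}. An
ordinary expectation has a property on which much of its practical use
depends: about $\e^{-2}$ evaluations of a bounded payoff give its
expectation with error $\e$, however complicated the payoff is. By the
Girsanov and Cole-Hopf transformations the same holds for the
generators $g(z)=\nu\cdot z+\gamma|z|^2$, which we call {\it
entropic}. It is natural to ask whether other $g$-expectations have a
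Monte Carlo method too. Chen, Chen and Davison \cite{CCD} showed that
one proposed route, through Choquet integrals, fails apart from very
special cases.

There is a large literature on numerical methods for BSDEs. Time
discretization is well understood, both for Lipschitz \cite{Zh, BT}
and for quadratic generators \cite{IdR, CR}. It leaves conditional
expectations to be computed, for instance by regression \cite{GLW} or
by chaos expansion \cite{BL}, and these methods come with no
polynomial cost bound for general path-dependent payoffs. In the
Markovian case, multilevel Picard methods have a cost polynomial in
the dimension and in $1/\e$ if the generator does not depend on $z$
\cite{HJKNW}. They also have such a cost for the heat equation with a
gradient nonlinearity whose coordinatewise Lipschitz constants have a
bounded sum \cite{HJK}. On the side of lower bounds, the linear
problem on path space is treated in \cite{CDMR}, the exact speed of
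the Picard iteration is found in \cite{HKN}, and \cite{KMN} gives a
polynomial lower bound for discounted Markov decision problems. We
know of no earlier superpolynomial lower bound for a BSDE that applies
to all randomized algorithms.

Our purpose is to settle the question for generators $g=g(z)$. Let
$N_g(\e,\La)$ be the least number of evaluations with which a
randomized algorithm can compute, with error $\e$, the $g$-expectation
of every payoff that is bounded by $1$ and is $\La$-Lipschitz in the
supremum norm. We prove that $N_g(\e,\La)$ is bounded by a polynomial
in $\La/\e$ {\it only if $g$ is entropic}. For every other generator
with a Lipschitz gradient we find that
\[
 \log N_g(\e,1/\e)\asymp \log(1/\e)\,\log\log(1/\e),
\]
while $N_g(\e,1)$ is polynomial in $1/\e$. If $g$ has a corner at the
origin, as do the generators $\mu|z|$ and $\mu(|z|+|z|^2)$ that are
basic to \cite{CHMP} and \cite{HMPY}, then even $N_g(\e,1)$ is
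superpolynomial:
\[
 \log N_g(\e,1)\asymp \frac{\log^2(1/\e)}{\log\log(1/\e)} .
\]
Here $\asymp$ means that the ratio of the two sides stays between two
positive constants as $\e\to0$. The last lower bound survives if any
fixed number of derivatives of the payoff are required to be bounded.

The lower bounds start from the principle behind the representation of
the generator in \cite{BCHMP} and \cite[Theorem 4.1]{MY}: over a short
time interval, a $g$-expectation adds the integral of $g(Z)$ to the
linear one. Unless $g$ is entropic, this lets us choose random
martingale increments whose law at each single path is fixed, but
whose contribution to the drift can be steered. The drift in each
period is then used to cancel the martingale of the period before, so
that the initial value is hidden behind many nested layers. The use of
recursion to turn a polynomial gap into a superpolynomial one is
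borrowed from Bernstein and Vazirani \cite{BV}, and the simulation of
one algorithm by another with noisy queries is in the spirit of
Ben-David and Blais \cite{BB}. Our upper bounds use nested Picard
iterations (cf. \cite{BD}) and nested Newton iterations. That
smoothness allows the inner levels to be computed with only the square
root of the outer accuracy is an idea of Grill et al. \cite{GDMMV},
who used it for regularized Markov decision problems. In both
directions the quadratic growth is handled by the BMO estimates used
in \cite{MY}.

\ms

Section 2 recalls the facts we need on BMO martingales and describes
the model of computation. In Section 3 we study $g$-expectations of
Lipschitz payoffs and construct the algorithms. In Section 4 we build
payoffs that are hard to tell apart although their $g$-expectations
differ. The main theorems are stated and proved in Section 5.

\section{Preliminaries}

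Let $\Omega$ be the space of continuous paths $\omega:[0,1]\to\hR^d$
with $\omega_0=0$, with the norm $\|\omega\|\dfnn\sup_t|\omega_t|$.
Let $P$ be the Wiener measure, $B$ the coordinate process, and
$\{\cF_t\}$ its augmented filtration. The dimension $d\ge1$ is fixed.
The letters $C$ and $c$ stand for positive constants that can change
from one line to the next. They may depend on $d$ and on the
generator, and on a bound $A$ when one appears in the statement.

\bs

\no{\bf $g$-Expectations}

\ms

Given a generator $g:\hR^d\to\hR$ and $\xi\in L^\infty(\cF_1)$,
consider the BSDE
\begin{equation}\label{BSDE}
 Y_t=\xi+\int_t^1 g(Z_s)ds-\int_t^1 Z_s dB_s,\qquad t\in[0,1].
\end{equation}
When it has exactly one solution with $Y$ bounded, the {\it
$g$-expectation} of $\xi$ is $\cE^g[\xi]\dfnn Y_0$. We call $Z$ the
{\it integrand} of $\xi$.

\bs

\no{\bf BMO Processes and Linear BSDEs}

\ms

For a progressively measurable process $V$ and $\beta\ge0$ we set
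\[
 \|V\|_\beta^2\dfnn\sup_\tau\Big\|E\Big[\int_\tau^1
 e^{\beta s}|V_s|^2ds\Big|\cF_\tau\Big]\Big\|_\infty,\qquad
 \|V\|_{BMO}\dfnn\|V\|_0,
\]
where $\tau$ runs over the stopping times with values in $[0,1]$. We
also write $\|V\|_*\dfnn\||V|^{1/2}\|^2_{BMO}$. Two facts from
Kazamaki \cite{Ka} will be used. The first is the {\it energy
inequality}
\begin{equation}\label{energy}
 E\Big[\Big(\int_\tau^1|V_s|ds\Big)^q\Big|\cF_\tau\Big]\le
 q!\,\|V\|_*^q,\qquad q=1,2,\dots
\end{equation}
For the second, let $\|b\|_{BMO}\le A$ and
$\Ga^b_t\dfnn\exp\{\int_t^1b_sdB_s-\frac12\int_t^1|b_s|^2ds\}$. Then
$\Ga^b_0$ is the density of a probability $Q^b$, and the {\it reverse
H\"older inequality} holds: there are an integer $q\ge2$ and a
constant $C$, both depending only on $A$, such that
\begin{equation}\label{RH}
 E\big[(\Ga^b_\tau)^{q/(q-1)}\big|\cF_\tau\big]\le C
 \qquad\hbox{for all }\tau
\end{equation}
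(see \cite[Theorems 2.3 and 3.1]{Ka}). The following consequence is
standard.

\begin{lem}\label{linear}
Let $\|b\|_{BMO}\le A$, $\|r\|_*<\infty$ and $\xi\in L^\infty(\cF_1)$.
The BSDE
\begin{equation}\label{lin}
 Y_t=\xi+\int_t^1(b_s\cdot Z_s+r_s)ds-\int_t^1Z_sdB_s
\end{equation}
has exactly one solution with $Y$ bounded. It is given by
$Y_t=E[\Ga^b_t(\xi+\int_t^1r_sds)|\cF_t]$, and
\[
 \|Y\|_\infty+\|Z\|_{BMO}\le C\big(\|\xi\|_\infty+\|r\|_*\big).
\]
If $b=0$ and $\xi=0$, then also
$\|Z\|_\beta\le\beta^{-1/2}\|r\|_\beta$ for every $\beta>0$.
\end{lem}

{\it Proof.} By (\ref{energy}) and (\ref{RH}), the formula defines a
process with $\|Y\|_\infty\le C(\|\xi\|_\infty+\|r\|_*)$. Martingale
representation under $Q^b$ provides $Z$. The difference of two bounded
solutions is a bounded $Q^b$-martingale that ends at $0$, so it
vanishes. Let $x^2\dfnn E[\int_\tau^1|Z_s|^2ds|\cF_\tau]$. It\^o's
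formula for $Y^2$ gives, after localization,
$x^2\le\|Y\|^2_\infty+2\|Y\|_\infty(Ax+\|r\|_*)$, which bounds $x$.
For the last claim apply It\^o's formula to $e^{\beta t}Y_t^2$ and use
$2Yr\le\beta Y^2+r^2/\beta$. \qed

\bs

\no{\bf Randomized Algorithms}

\ms

For $\La\ge1$, let $\Phi_\La$ be the set of {\it payoffs}
$\vf:\Omega\to[-1,1]$ such that
$|\vf(\omega)-\vf(\omega')|\le\La\|\omega-\omega'\|$. We regard a
payoff as a random variable on $\Omega$.

We use the usual model of information-based complexity (cf.
\cite{CDMR}). An {\it algorithm} knows $g$, $\e$ and $\La$, and has a
source of randomness. It chooses paths $\omega^1,\omega^2,\dots$ and
receives the values $\vf(\omega^1),\vf(\omega^2),\dots$ Each path may
depend measurably on the random source and on the values already
received. At some point the algorithm stops and returns a number. It
is {\it $\e$-accurate} on a class of payoffs if, for each $\vf$ in the
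class, this number is within $\e$ of $\cE^g[\vf]$ with probability at
least $2/3$. Its {\it cost} is the supremum over the class of the
expected number of evaluations of $\vf$. Finally,
\[
 N_g(\e,\La)\dfnn\hbox{the infimum of the costs of $\e$-accurate
 algorithms on }\Phi_\La .
\]
All other computation is free, so a lower bound for $N_g$ is in
particular a lower bound for the running time.

\section{Quadratic $g$-Expectations of Lipschitz Payoffs}

From now on the generator satisfies the {\it Standing Assumption}
\begin{itemize}
\item[{\bf (H1)}] $g(0)=0$, and there is $K>0$ such that
\[
 |g(z)-g(z')|\le K(1+|z|+|z'|)|z-z'|,\qquad z,z'\in\hR^d .
\]
\end{itemize}
At times we add one of the following conditions.
\begin{itemize}
\item[{\bf (H2)}] $g$ is differentiable and $\nabla g$ is Lipschitz.
\item[{\bf (H3)}] $g(z)=g_0(z)+O(|z|^2)$ as $z\to0$, where $g_0$ is
positively homogeneous of degree one and is not linear.
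\end{itemize}
Condition (H2) holds for all quadratic forms and for the squared
distance to a closed convex set containing $0$. Condition (H3) holds
for $\mu|z|$ and $\mu(|z|+|z|^2)$ with $\mu\ne0$, and for the support
function of any compact convex set with more than one point.

Under (H1), equation (\ref{BSDE}) has a bounded solution by
\cite[Theorem 2.3]{Ko}. For any bounded solution, $\|Z\|_{BMO}$ is
bounded in terms of $K$ and $\|Y\|_\infty$ (see \cite[\S2]{MY}). For
any two processes $Z,Z'$ we can write
\begin{equation}\label{linearize}
 g(Z)-g(Z')=b\cdot(Z-Z'),\qquad |b|\le K(1+|Z|+|Z'|).
\end{equation}
Hence Lemma \ref{linear} shows that the bounded solution is unique and
that $|Y|\le\|\xi\|_\infty$. It also shows that, if
$|\xi|,|\xi'|\le1$, the integrands satisfy
\begin{equation}\label{bmo}
 \|Z\|_{BMO}\le C,\qquad \|Z-Z'\|_{BMO}\le C\|\xi-\xi'\|_\infty .
\end{equation}
The next lemma lets us find a $g$-expectation by guessing the
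integrand.

\begin{lem}\label{guess}
For each $A>0$ there are an integer $q\ge2$ and a constant $C$ such
that, whenever $|\xi|\le1$, $y\in\hR$ and $\|Z'\|_{BMO}\le A$,
\[
 \big|\cE^g[\xi]-y\big|\le C\Big\|\xi-y+\int_0^1g(Z'_s)ds
 -\int_0^1Z'_sdB_s\Big\|_{L^q}.
\]
\end{lem}

{\it Proof.} Let $Y'_t\dfnn y-\int_0^tg(Z'_s)ds+\int_0^tZ'_sdB_s$, and
take $b$ from (\ref{linearize}). Then
$d(Y-Y')=(Z-Z')(dB-b\,dt)$. By (\ref{energy}) and (\ref{RH}), $Y-Y'$
is a square integrable $Q^b$-martingale. Thus
$Y_0-y=E[\Ga^b_0(\xi-Y'_1)]$, and we conclude by H\"older's inequality
and (\ref{RH}). \qed

Let $1/h$ be an integer and $t_i\dfnn ih$. A {\it step process of mesh
$h$} is a process that is constant and $\cF_{t_i}$-measurable on each
$[t_i,t_{i+1})$. The orthogonal projection onto such processes is
\[
 (\Pi_hZ)_t\dfnn\frac1hE\Big[\int_{t_i}^{t_{i+1}}Z_sds\Big|
 \cF_{t_i}\Big],\qquad t\in[t_i,t_{i+1}).
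\]
We write $\pr$ for the nearest point projection of $\hR^d$ onto the
ball $\{|z|\le\La\}$. The next lemma is a version of Zhang's
$L^2$-regularity theorem \cite{Zh} (see \cite{IdR} for the quadratic
Markovian case). We include a proof because we need a constant that is
polynomial in $\La$.

\begin{lem}\label{regular}
The integrand of any $\vf\in\Phi_\La$ satisfies $|Z|\le\La$ and
$\|Z-\Pi_hZ\|^2_{BMO}\le C\La^4h$.
\end{lem}

{\it Proof.} It suffices to prove this for the generator
$g\circ\pr$, since the bound $|Z|\le\La$ then shows that the two
solutions agree. This generator is Lipschitz with constant $3K\La$. We
show that $|Z|\le\La$ and that, for each grid time $t$,
\begin{equation}\label{reg}
 E\Big[\int_t^1|Z_s-(\Pi_hZ)_s|^2ds\Big|\cF_t\Big]\le C\La^4h .
\end{equation}
This is enough, since the integral from a stopping time to the next
grid time is at most $4\La^2h$.

Both bounds pass to limits in $L^2(dt\times dP)$. By the stability of
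Lipschitz BSDEs, using linear interpolation of the path and
mollification, we may therefore assume that the generator is $C^1$ and
that $\vf=F(B_{s_1},\dots,B_{s_n})$ with $F\in C^1$ and
$\sum_j|\partial_jF|\le\La$. Then \cite[Proposition 5.3]{EPQ} gives
\[
 Z_t=E^{Q^b}\Big[\sum_{j:\,s_j>t}\partial_jF(B_{s_1},\dots,B_{s_n})
 \Big|\cF_t\Big],
\]
where $b$ is the gradient of the generator along $Z$, so that
$|b|\le3K\La$. Hence $|Z|\le\La$. Taking positive and negative parts
of each term, we see that every coordinate of $Z$ is the difference of
two $Q^b$-supermartingales with values in $[0,\La]$.

Let $S$ be one of them, and write $dS=\alpha(dB-b\,dt)-dI$ with $I$
increasing. It\^o's formula for $(\La-S)^2$ gives, after localization,
\[
 E\Big[\int_t^1|\alpha_s|^2ds\Big|\cF_t\Big]\le
 \La^2+6K\La^2E\Big[\int_t^1|\alpha_s|ds\Big|\cF_t\Big].
\]
So the left side is at most $C\La^4$, and consequently
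$E[I_1-I_t+\int_t^1|\alpha_s||b_s|ds\,|\cF_t]\le C\La^3$. Since
$|S_s-S_{t_i}|\le\La$, we have for $s\in[t_i,t_{i+1})$
\[
 |S_s-S_{t_i}|^2\le2\Big|\int_{t_i}^s\alpha_udB_u\Big|^2
 +2\La\Big(I_s-I_{t_i}+\int_{t_i}^s|\alpha_u||b_u|du\Big).
\]
Integrating in $s$ and summing over $i$, we obtain (\ref{reg}) with
$Z_{t_i}$ in place of $(\Pi_hZ)_s$. Passing to the projection can only
decrease the left side. \qed

Our algorithms approximate $Z$ by step processes. These are never
tabulated, but only sampled along the paths where they are needed.

\begin{defn}
A step process $V$, depending on $\vf\in\Phi_\La$, is ``sampled at
cost $N$" if there is a randomized procedure, with access to $\vf$
only through evaluations, that has the following two properties. Given
a grid time $t_i$ and the path up to $t_i$, it returns a vector of
length at most $\La$ whose mean is $V_{t_i}$. Calling it once at each
grid time takes at most $N$ evaluations in all.
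\end{defn}

The process $V=0$ is sampled at cost $0$. If $\hat V$ is obtained by
averaging $M$ independent calls at each grid time, then
$|\hat V|\le\La$, and $\hat V$ is adapted once the random numbers of
these calls are fixed. Moreover, for each fixed path and time,
\begin{equation}\label{avg}
 \hbox{the mean square of }\hat V_s-V_s\hbox{ is at most }\La^2/M .
\end{equation}
We consider two ways to improve $V$. Each consists in solving
(\ref{lin}) with $\xi=\vf$, where
\[
 \begin{array}{lll}
 b=0, & r=g(V) & \hbox{({\it Picard step}),}\\[2pt]
 b=\nabla g(V),\quad & r=g(V)-\nabla g(V)\cdot V\quad &
 \hbox{({\it Newton step}, under (H2)).}
 \end{array}
\]

\begin{lem}\label{step}
Let $Z$ be the integrand of $\vf\in\Phi_\La$. Let $V$ be sampled at
cost $N$, with $\|V\|_{BMO}\le A$, and let $(Y^\circ,Z^\circ)$ be the
result of a Picard or Newton step. Then for each $\eta\in(0,1]$ there
is a step process $V'$, sampled at a cost $N'$ with
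$1+N'\le(2\La/\eta)^C(1+N)$, such that
\[
 \|V'-Z\|_\beta\le2\|Z^\circ-Z\|_\beta+e^{\beta/2}\eta,\qquad
 0\le\beta\le1/\eta .
\]
\end{lem}

{\it Proof.} In both cases $\|b\|_{BMO}+\|r\|_*\le C$, $|b|\le C\La$
and $|r|\le C\La^2$. By Lemma \ref{linear},
$\|Z^\circ\|_{BMO}\le C$, so $f\dfnn b\cdot Z^\circ+r$ satisfies
$\|f\|_{BMO}\le C\La^2$. Choose a mesh $h\le\eta$. For a grid time
$t<1$ put $\Delta B\dfnn B_{t+h}-B_t$ and
\[
 \bar Z_t\dfnn\frac1hE[Y^\circ_{t+h}\Delta B|\cF_t]
 =(\Pi_hZ^\circ)_t-\varrho_t,\qquad
 \varrho_t\dfnn\frac1hE\Big[\Delta B\int_t^{t+h}f_sds\Big|\cF_t\Big].
\]
We extend $\bar Z$ and $\varrho$ as step processes. By the
Cauchy-Schwarz inequality,
$|\varrho_t|^2\le E[\int_t^{t+h}f_s^2ds|\cF_t]$.

Suppose that $|V'|\le\La$ and $|V'-\pr\bar Z|\le\eta/2$. Since
$\pr Z=Z$,
\[
 |V'-Z|\le\eta/2+|\Pi_h(Z^\circ-Z)|+|\varrho|+|\Pi_hZ-Z| .
\]
Given a stopping time, we use this bound after the next grid time, and
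the bound $|V'-Z|\le2\La$ before it. With Lemma \ref{regular} this
gives
\[
 \|V'-Z\|_\beta\le e^{\beta h/2}\|Z^\circ-Z\|_\beta
 +e^{\beta/2}\big(\eta/2+C\La^2\sqrt h\,\big).
\]
This is the desired estimate for a suitable $h$ with
$1/h\le C\La^4/\eta^2$.

It remains to construct such a $V'$. By Lemma \ref{linear},
\[
 \bar Z_t=E[H\Delta B/h\,|\cF_t],\qquad
 H\dfnn\Ga^b_{t+h}\Big(\vf+\int_{t+h}^1r_sds\Big).
\]
By (\ref{RH}), the conditional $L^{q/(q-1)}$ norm of $H\Delta B/h$ is
at most $C\La^2h^{-1/2}$. By the Marcinkiewicz-Zygmund inequality, the
average of $H\Delta B/h$ over $M$ independent continuations of the
path differs from $\bar Z_t$ by at most $C\La^2h^{-1/2}M^{-1/q}$ in
conditional $L^1$ norm.

On each continuation we replace $V$ by a fresh average $\hat V$ of $M$
calls. This yields $\hat b$, $\hat r$, and a quantity $\hat H$ that
can be computed. We have $|\hat b-b|\le C|\hat V-V|$ and
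$|\hat r-r|\le C\La|\hat V-V|$. Apply Girsanov's theorem and Pinsker's
inequality with the random numbers of the calls fixed, and then
average over them using (\ref{avg}). We get
\[
 E\big[|\Ga^{\hat b}_{t+h}-\Ga^b_{t+h}|\,\big|\cF_{t+h}\big]^2\le
 E\Big[\Ga^b_{t+h}\int_{t+h}^1|\hat b_s-b_s|^2ds\Big|\cF_{t+h}\Big]
 \le C\La^2/M .
\]
It follows that $E[|\hat H-H|\,|\cF_{t+h}]\le C\La^3M^{-1/2}$.

The new procedure averages the $M$ values of $\hat H\Delta B/h$ and
applies $\pr$. We define $V'_t$ as the mean of its output. Then
$|V'_t-\pr\bar Z_t|\le C\La^3h^{-1/2}M^{-1/q}$, which is at most
$\eta/2$ for some $M\le(2\La/\eta)^C$. The cost is at most
$M(1+MN)/h$. \qed

\begin{prop}\label{upper}
For all sufficiently small $\e$ the following bounds hold.
\begin{itemize}
\item[1)] Under (H1), $\displaystyle\log N_g(\e,1)\le
C\,\frac{\log^2(1/\e)}{\log\log(1/\e)}$.
\item[2)] Under (H1) and (H2),
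$N_g(\e,\La)\le\e^{-C}\La^{C\log\log(1/\e)}$ for all $\La\ge1$.
\end{itemize}
\end{prop}

{\it Proof.} Suppose that $V$ is sampled at cost $N$ and that
$\|V-Z\|_{BMO}\le1$. Since $\cE^g[\vf]=E[\vf+\int_0^1g(Z_s)ds]$, it
follows from (H1), (\ref{bmo}) and (\ref{avg}) that the average of $M$
independent copies of $\vf+\int_0^1g(\hat V_s)ds$ has $L^1$ error at
most $C\|V-Z\|_{BMO}+C\La^2M^{-1/2}$. By Markov's inequality there is
thus $c_0>0$ such that
\begin{equation}\label{final}
 \|V-Z\|_{BMO}\le c_0\e\ \hbox{ for all }\vf\in\Phi_\La
 \quad\Longrightarrow\quad N_g(\e,\La)\le(2\La/\e)^C(1+N).
\end{equation}

1) Let $\La=1$, $\beta=\log(1/\e)$ and $\eta=\e^2$. On the unit ball
$g$ is $3K$-Lipschitz. By the last part of Lemma \ref{linear} and by
Lemma \ref{step}, a Picard step produces $V'$ with
\[
 \|V'-Z\|_\beta\le6K\beta^{-1/2}\|V-Z\|_\beta+\e^{3/2}.
\]
We start from $V=0$, for which $\|V-Z\|_\beta\le\e^{-1/2}$, and take
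$n=\lceil5\beta/\log\beta\rceil$ steps. For small $\e$ we have
$6K\beta^{-1/2}\le1/2$ and $(6K\beta^{-1/2})^n\le\e^2$, so the final
error is at most $3\e^{3/2}\le c_0\e$. The cost is at most
$\e^{-Cn}$, and (\ref{final}) gives the claim.

2) In a Newton step, $(Y^\circ-Y,Z^\circ-Z)$ solves (\ref{lin}) with
terminal value $0$ and with $r$ replaced by
$g(V)+\nabla g(V)\cdot(Z-V)-g(Z)$. This is bounded by $C|V-Z|^2$. By
Lemma \ref{linear} there is $C_0\ge1$ such that
\[
 \|Z^\circ-Z\|_{BMO}\le C_0\|V-Z\|^2_{BMO}\qquad\hbox{if }
 \|V-Z\|_{BMO}\le1 .
\]
Let $x_0\dfnn1/(6C_0)$. If $\|V-Z\|_{BMO}\le x\le x_0$, then Lemma
\ref{step} with $\beta=0$ and $\eta=C_0x^2$ gives
\begin{equation}\label{newton}
 \|V'-Z\|_{BMO}\le3C_0x^2\le x/2,\qquad 1+N'\le(2\La/x)^C(1+N).
\end{equation}

To find a starting point, let $Z^\lambda$ be the integrand of
$\lambda\vf$, $0\le\lambda\le1$. By (\ref{bmo}) there is an integer
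$n_0$, independent of $\La$, such that
$\|Z^{\lambda+1/n_0}-Z^\lambda\|_{BMO}\le x_0/2$. If $V$ is within
$x_0/2$ of $Z^\lambda$, then (\ref{newton}) yields $V'$ within $x_0/2$
of $Z^{\lambda+1/n_0}$. Starting from $V=Z^0=0$, after $n_0$ steps we
have a process within $x_0/2$ of $Z$, sampled at cost $(2\La)^C$.

We now apply (\ref{newton}) successively with
$x_i\dfnn2^{-2^i}/(3C_0)$, $i=0,1,\dots$, noting that
$3C_0x_i^2=x_{i+1}$. Let $n$ be the first index with $x_n\le c_0\e$.
Then $2^n\le C\log(1/\e)$, and the cost is at most
$(2\La)^{C(n+1)}2^{C2^n}$. The claim follows from (\ref{final}). \qed

\begin{rem}{\rm These algorithms need no infinite-dimensional
sampling. By Lemma \ref{guess} one may first replace $\vf$ by its
composition with linear interpolation on a grid of $(\La/\e)^C$
points, which again belongs to $\Phi_\La$. The numbers of Gaussian
variables, of evaluations of $g$ and $\nabla g$, and of elementary
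operations then obey bounds of the same form as in Proposition
\ref{upper}. \qed}
\end{rem}

\section{Some Payoffs That Hide Their $g$-Expectation}

The construction has three parts. We first find a building block for a
single time interval, then arrange copies of it in a random tree, and
finally read the tree along the Brownian path.

Let $f:\hR^d\to\hR$ be continuous, with $f(0)=0$ and
$|f(z)|\le C(1+|z|^2)$. For $\psi=\int_0^1\zeta_tdB_t\in L^2(\cF_1)$
define
\[
 J(\psi)\dfnn E\int_0^1f(\zeta_t)dt .
\]
The functional $J$ is continuous on the centered elements of
$L^2(\cF_1)$. Let $G_1\dfnn B_{1/2}$ and $G_2\dfnn B_1-B_{1/2}$. A
finite set $\cR\subset\hR$ cuts $\hR$ into left-open intervals, and
hence cuts $\hR^{2d}$ into finitely many boxes. We call the set
$\Sigma$ of these boxes the {\it alphabet}, and the box $X$ that
contains $(G_1,G_2)$ the {\it letter} of $B$.

\begin{lem}\label{block}
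Suppose that $f$ is not of the form $\nu\cdot z+\gamma|z|^2$. Then
there are a finite set $\cR$, numbers $J_0\in\hR$ and $\kappa>0$, and
four functions $\psi_{\theta,\si}:\Sigma\to\hR$, indexed by
$\theta,\si\in\{-1,1\}$, with the following properties.
\begin{itemize}
\item[1)] $E[\psi_{\theta,\si}(X)]=0$ for all $\theta,\si$.
\item[2)] For each $x\in\Sigma$, the unordered pair
$\{\psi_{\theta,1}(x),\psi_{\theta,-1}(x)\}$ does not depend on
$\theta$.
\item[3)] $\frac12J(\psi_{\theta,1}(X))+\frac12J(\psi_{\theta,-1}(X))
=J_0+\theta\kappa$.
\end{itemize}
\end{lem}

{\it Proof.} Let $O$ be the event that the first coordinate of $G_2$
is positive. For $z,z',u,v\in\hR^d$ consider the centered variables
\[
 \psi\dfnn z\cdot G_1+z'\cdot G_2,\qquad
 \psi'\dfnn2(u\cdot G_1)\one_O,\qquad
 \psi''\dfnn2(v\cdot G_1)\one_{O^c},
\]
and set
$\Delta\dfnn J(\psi+\psi'+\psi'')+J(\psi)-J(\psi+\psi')-J(\psi+\psi'')$.
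We claim that $\Delta\ne0$ for some $z,z',u,v$.

Write $\one_O=\frac12+\int_{1/2}^1\alpha_tdB_t$, where $\alpha$ is
independent of $G_1$. The It\^o integrands of $\psi,\psi',\psi''$ are
$z,u,v$ on $[0,\frac12]$, and they are $z'$, $2(u\cdot G_1)\alpha$,
$-2(v\cdot G_1)\alpha$ on $(\frac12,1]$. Therefore
\[
 \Delta=\tfrac12\big[f(z+u+v)+f(z)-f(z+u)-f(z+v)\big]+\Delta',
\]
where $\Delta'$ does not depend on $z$. Suppose that $\Delta$ always
vanishes. Then the second differences of $f$ do not depend on $z$, so
every mollification of $f$ has a constant Hessian. Hence
$f(z)=\nu\cdot z+z\cdot Sz$ for some vector $\nu$ and symmetric matrix
$S$. For such an $f$,
\[
 \Delta=u\cdot Sv-4(u\cdot v)\,E\int_{1/2}^1\alpha_t\cdot S\alpha_t\,dt .
\]
So $S$ is a multiple of the identity, contrary to the hypothesis. This
proves the claim.

Now let $\cR$ contain $0$, and replace $\psi,\psi',\psi''$ by their
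conditional expectations given $X$. These are still centered, $\psi'$
still vanishes off $O$, and $\psi''$ still vanishes on $O$. As $\cR$
increases to a dense set they converge in $L^2$ to the original
variables, so $\Delta\ne0$ for some finite $\cR$. The two pairs
$\{\psi+\psi'+\psi'',\psi\}$ and $\{\psi+\psi',\psi+\psi''\}$ take the
same values at each letter. We give the index $\theta=1$ to the pair
with the larger sum of values of $J$, and obtain 3) with
$\kappa=|\Delta|/4$. \qed

We fix these objects and put $A\dfnn\max|\psi_{\theta,\si}(x)|$. Let
$n\ge2$ be even, let $k\ge2$ be an integer, let $m\dfnn k^4$, and let
$R\ge A$. We consider words over $\Sigma$. The length of a word $w$ is
$|w|$, and $w|i$ is its prefix of length $i$. A word $v$ with
$(j-1)m\le|v|<jm$ is a {\it node of level $j$}, for $j=1,\dots,n$.

To each node $v$ we attach a uniform sign $\si_v$ and a variable $U_v$
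uniform on $[-1,1]$, all of them independent. Given a {\it hidden bit}
$\iota\in\{-1,1\}$, we assign a {\it label} $\ell(w)\in[-1,1]$ to each
word of length $0,m,\dots,nm$, by induction on the level. The empty
word has label $\iota$. For a node $v$ of level $j$ and a letter $x$,
put
\[
 \theta_v\dfnn\begin{cases}\phantom{-}1&\hbox{if }
 U_v<\ell\big(v|(j-1)m\big),\\ -1&\hbox{otherwise,}\end{cases}
 \qquad\qquad \chi(vx)\dfnn\psi_{\theta_v,\si_v}(x).
\]
For $|w|=jm$, put
\[
 S(w)\dfnn\sum_{i=(j-1)m+1}^{jm}\chi(w|i),\qquad
 \ell(w)\dfnn\Big((-1)\vee\frac{S(w)}{R\sqrt m}\Big)\wedge1 .
\]
Thus, given the earlier levels, the mean of $\theta_v$ is the label of
$v|(j-1)m$.

\begin{lem}\label{hide}
Suppose that a randomized algorithm adaptively asks for labels of
words of length $nm$, and that the expected number of its queries is
at most $N$ for both values of $\iota$. Then the probabilities under
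$\iota=1$ and $\iota=-1$ that its output lies in any given Borel set
differ by at most $N(3/k)^{n/2}$.
\end{lem}

{\it Proof.} An {\it exact $j$-query} submits a word $w$ of length
$jm$ and receives $\ell(w)$. A {\it noisy $j$-query} receives instead
a fresh random sign with mean $\ell(w)$. We fix all variables of
levels below $j$ and prove two statements.
\begin{itemize}
\item[(a)] An algorithm that makes exact $j$-queries can be simulated
by one that makes at most as many noisy $(j-1)$-queries.
\item[(b)] An algorithm that makes noisy $j$-queries can be simulated
by one that makes exact $(j-1)$-queries, with an expected number of
queries at most $3/k$ times as large.
\end{itemize}
In both cases the simulation reproduces the law of the answers
exactly.

The simulator generates the variables of level $j$ only when a query
first passes through the node. By Lemma \ref{block}-2), for each
$\theta$ and $x$ there is a permutation $\pi_{\theta,x}$ of $\{-1,1\}$
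such that $\psi_{\theta,\pi_{\theta,x}(s)}(x)=\psi_{1,s}(x)$. Let
$x_v$ be the letter by which the first query through $v$ leaves $v$.
At that moment the simulator draws a uniform sign $s_v$, and we define
$\si_v\dfnn\pi_{\theta_v,x_v}(s_v)$. Given the past, $(U_v,\si_v)$ has
the correct law. The value $\chi(vx_v)=\psi_{1,s_v}(x_v)$ is known
without knowing $\theta_v$.

Call $v$ a {\it fork} once two queries have left it by different
letters. The value $\theta_v$ matters only at forks. Each query
creates at most one new fork, because after it leaves the tree of
earlier queries all its nodes are new.

To prove (a), when a node $v$ of level $j$ becomes a fork, take for
$\theta_v$ the answer to a noisy query of $v|(j-1)m$. This has the
correct law, since no earlier answer depends on $U_v$. All terms of
$S(w)$ are then known.

To prove (b), we realize the answer to a noisy query $w$ as the sign
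of $\ell(w)-U$, with $U$ fresh and uniform on $[-1,1]$. Let
$u\dfnn w|(j-1)m$. We say that $u$ is {\it opened} when the simulator
asks for $\ell(u)$. From then on it can compute $\theta_v$ from $U_v$
for every node $v$ of level $j$ that extends $u$, so it can answer
every query extending $u$.

Suppose that $u$ has not been opened. If $w$ is the $k$-th query
extending $u$, the simulator opens $u$. Otherwise $w$ passes through
fewer than $k$ forks of level $j$. The simulator then computes a
provisional label $\tilde\ell$, by using the known value $\chi(vx_v)$
at every node $v$ of level $j$ on $w$. We have
\[
 |\tilde\ell-\ell(w)|\le\frac{2Ak}{R\sqrt m}\le\frac2k .
\]
If $|\tilde\ell-U|>2/k$, it returns the sign of $\tilde\ell-U$, which
is the correct answer. Otherwise it opens $u$; given the past, this
has probability at most $2/k$. The number of openings of the first
kind is at most $1/k$ times the number of queries. This proves (b).

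Applying (a) and (b) in turn, $n/2$ times each, we obtain an algorithm
with the same output law that makes only exact $0$-queries, in
expected number at most $N(3/k)^{n/2}$. Until it makes a query its
behavior does not depend on $\iota$, and the probability that it makes
one is at most $N(3/k)^{n/2}$. \qed

We now turn the tree into a payoff. Choose amplitudes
$a_1,\dots,a_n\in(0,1]$ and durations $T_1,\dots,T_n>0$ with
$\sum_jT_j\le1$. We work in one of two cases.

\ms

\no{\it Case I.} The generator $g$ is not entropic, $f=g$, and all
$a_j=1$.

\no{\it Case II.} The generator $g$ satisfies (H3), and $f=g_0$.

\ms

In Case II, (H1) implies that $g_0$ is Lipschitz and that
$|g(z)-g_0(z)|\le C|z|^2$ for all $z$. So in both cases Lemma
\ref{block} applies, and $f(a_jz)=a_jf(z)$. Let $q$ be the exponent of
Lemma \ref{guess} for the bound $A$, and set
\[
 R\dfnn A\sqrt{4q\log m},\qquad a\dfnn\max_ja_j,\qquad
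 r_0\dfnn\kappa a_1T_1,\qquad r_j\dfnn Ra_j\sqrt{T_j}\quad(j\ge1).
\]
We require that
\begin{equation}\label{match}
 n\le\sqrt m,\qquad r_n\le1,\qquad
 r_j=\kappa a_{j+1}T_{j+1}\quad(1\le j<n).
\end{equation}
The last condition will make the drift of period $j+1$ cancel the
martingale of period $j$.

Starting at time $0$, lay out consecutive periods of lengths
$T_1,\dots,T_n$, and cut period $j$ into $m$ blocks of length
$\delta_j\dfnn T_j/m$. If the $i$-th of the $nm$ blocks is
$[s,s+\delta_j]$, let
$B^i_t\dfnn(B_{s+\delta_jt}-B_s)/\sqrt{\delta_j}$, $t\in[0,1]$. The
letters of $B^1,\dots,B^{nm}$ form a word $W$. It is determined by the
$2dnm$ coordinates $\lambda_1,\lambda_2,\dots$ of the increments of
the $B^i$ over $[0,\frac12]$ and $[\frac12,1]$.

Let $\eta\dfnn m^{-q-2}$. Choose a smooth function $\rho:\hR\to[0,1]$
that vanishes within distance $\eta$ of $\cR$, equals $1$ at distance
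more than $2\eta$ from $\cR$, and satisfies
$|\rho^{(l)}|\le C_l\eta^{-l}$ for every $l$. The random payoff is
\begin{equation}\label{payoff}
 \vf\dfnn r_n\,\ell(W)\prod_{i=1}^{2dnm}\rho(\lambda_i).
\end{equation}
The word $W$ is locally constant on the support of the product. Hence
$\vf$ is a smooth function $F$ of the increments of $B$ over the $2nm$
half-blocks. Measure the derivatives of $F$ as multilinear forms with
respect to the maximum norm. Since $2dnm/\eta\le2d\,m^{q+7/2}$, the
Leibniz rule gives
\begin{equation}\label{deriv}
 \|F^{(l)}\|\le C_l\,r_n\Big(\frac{m^{q+4}}{\min_j\sqrt{T_j}}\Big)^l,
 \qquad l=0,1,\dots
\end{equation}

\begin{lem}\label{value}
Assume (\ref{match}), and let $y_0\dfnn J_0\sum_ja_jT_j$. For each
value of $\iota$, the mean over the tree of
$|\cE^g[\vf]-y_0-r_0\iota|$ is at most
\[
 e\dfnn\begin{cases}Cm^{-1/2}&\hbox{in Case I,}\\
 C(am^{-1/2}+a^2)&\hbox{in Case II.}\end{cases}
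\]
\end{lem}

{\it Proof.} Write
$\psi_{\theta,\si}(X)=\int_0^1\zeta^{\theta,\si}_t(B)dB_t$; then
$\|\zeta^{\theta,\si}\|_{BMO}\le A$. On the $i$-th block
$[s,s+\delta_j)$, with $v=W|(i-1)$, define
\[
 Z'_{s+\delta_jt}\dfnn a_j\,\zeta^{\theta_v,\si_v}_t(B^i),
 \qquad H_i\dfnn\int_0^1f\big(\zeta^{\theta_v,\si_v}_t(B^i)\big)dt ,
\]
and let $Z'=0$ after the last block. For every realization of the
tree, $Z'$ is adapted and $\|Z'\|_{BMO}\le aA\le A$. Put
$S_j\dfnn S(W|jm)$ and $\ell_j\dfnn\ell(W|jm)$, so that
$\ell_0=\iota$. Then
\[
 \int_0^1Z'_tdB_t=\sum_{j=1}^na_j\sqrt{\delta_j}\,S_j,\qquad
 \int_0^1f(Z'_t)dt=\sum_{j=1}^na_j\delta_j\sum_{i=(j-1)m+1}^{jm}H_i .
\]

In the rest of the proof, $L^q$ norms are taken over the tree and the
Brownian motion together. Let $\cG_i$ be generated by
$B^1,\dots,B^i$ and by the variables $(U_v,\si_v)$ at the nodes
$v=W|0,\dots,W|(i-1)$. The path $B^i$ and the variables at the node
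$W|(i-1)$ are independent of each other and of $\cG_{i-1}$. So for a
block $i$ in period $j$, Lemma \ref{block} gives
\[
 E[\chi(W|i)\,|\cG_{i-1}]=0,\qquad
 E[H_i|\cG_{i-1}]=J_0+\kappa\ell_{j-1}.
\]

By (\ref{energy}), $\|H_i\|_{L^q}\le C$. Since
$\kappa a_jT_j=r_{j-1}$, Burkholder's inequality yields
\begin{equation}\label{e1}
 \Big\|\int_0^1f(Z'_t)dt-y_0-\sum_{j=1}^nr_{j-1}\ell_{j-1}\Big\|_{L^q}
 \le C\sum_ja_j\delta_j\sqrt m\le Cam^{-1/2}.
\end{equation}
Next, $\|S_j\|_{L^{2q}}\le C\sqrt m$. By Azuma's inequality the event
$\{|S_j|>R\sqrt m\}$ has probability at most
$2e^{-R^2/(2A^2)}=2m^{-2q}$. Off this event
$a_j\sqrt{\delta_j}S_j=r_j\ell_j$. Therefore, by H\"older's
inequality,
\begin{equation}\label{e2}
 \Big\|\int_0^1Z'_tdB_t-\sum_{j=1}^nr_j\ell_j\Big\|_{L^q}
 \le Can/m\le Cam^{-1/2}.
\end{equation}
The product in (\ref{payoff}) differs from $1$ with probability at
most $Cnm\eta\le Cm^{-q}$, so
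\begin{equation}\label{e3}
 \|\vf-r_n\ell_n\|_{L^q}\le CaR/m\le Cam^{-1/2}.
\end{equation}
Finally, in Case II, (\ref{energy}) gives
$\|\int_0^1|g(Z'_t)-f(Z'_t)|dt\|_{L^q}\le Ca^2$.

The sums in (\ref{e2}) and (\ref{e1}) differ by
$r_n\ell_n-r_0\iota$. Together with (\ref{e3}), this shows that
\[
 \Big\|\vf-(y_0+r_0\iota)+\int_0^1g(Z'_t)dt-\int_0^1Z'_tdB_t\Big\|_{L^q}
\]
is at most $Cm^{-1/2}$ in Case I, and at most $C(am^{-1/2}+a^2)$ in
Case II. Apply Lemma \ref{guess} for each realization of the tree, and
take the mean. \qed

\begin{prop}\label{lower}
Assume (\ref{match}), $e\le r_0/100$ and $\e<r_0/2$. Then every
algorithm that is $\e$-accurate on the set of all realizations of
(\ref{payoff}) has cost at least $\frac14(k/3)^{n/2}$.
\end{prop}

{\it Proof.} An evaluation of $\vf$ at a path $\omega$ can be answered
from the single label $\ell(W(\omega))$, so Lemma \ref{hide} applies.
By Lemma \ref{value} and Markov's inequality,
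$|\cE^g[\vf]-y_0-r_0\iota|\le r_0/2$ with probability at least
$49/50$. Hence the output exceeds $y_0$ with probability at least
$\frac23-\frac1{50}$ if $\iota=1$, and with probability at most
$\frac13+\frac1{50}$ if $\iota=-1$. These two numbers differ by more
than $1/4$. \qed

\section{Main Results}

We first characterize the $g$-expectations that can be computed at
polynomial cost.

\begin{thm}\label{dichotomy}
{\rm (Dichotomy Theorem)} Assume (H1). The following are equivalent.
\begin{itemize}
\item[1)] $g(z)=\nu\cdot z+\gamma|z|^2$ for some $\nu\in\hR^d$ and
$\gamma\in\hR$.
\item[2)] There is $C$ such that $N_g(\e,\La)\le C\e^{-2}$ for all
$\e\in(0,1]$ and $\La\ge1$.
\item[3)] There is $C$ such that $N_g(\e,\La)\le C(\La/\e)^C$ for all
$\e\in(0,1]$ and $\La\ge1$.
\end{itemize}
If they fail, then for all sufficiently small $\e$,
\begin{equation}\label{low1}
 N_g(\e,1/\e)\ge\e^{-c\log\log(1/\e)} .
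\end{equation}
If (H2) holds, then $N_g(\e,1/\e)\le\e^{-C\log\log(1/\e)}$ for small
$\e$, so (\ref{low1}) is sharp up to the constant in the exponent.
\end{thm}

{\it Proof.} Under 1), let $\tilde B_t\dfnn B_t+\nu t$. By Girsanov's
theorem and It\^o's formula, $\cE^g[\vf]$ equals $E[\vf(\tilde B)]$ if
$\gamma=0$, and equals
$\frac1{2\gamma}\log E[e^{2\gamma\vf(\tilde B)}]$ otherwise. Replacing
the expectation by a sample mean gives 2), and 2) implies 3). Since
(\ref{low1}) contradicts 3), and the last assertion is contained in
Proposition \ref{upper}, it remains to prove (\ref{low1}) when 1)
fails.

We use Case I of Section 4, with $k$ large. Let $n$ be the largest
even integer such that $2^{n+1}\le\log m/(4\log\log m)$, so that
$n\ge c\log\log m$. Define the durations backward by
\[
 T_n\dfnn R^{-2},\qquad T_j\dfnn(\kappa T_{j+1}/R)^2 .
\]
For large $k$ we have $T_j\le T_{j+1}/2$ and $\sum_jT_j\le1$, and
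(\ref{match}) holds. The numbers $(\kappa/R)^2T_j$ are squared at each
backward step. Since $R^2=4qA^2\log m$, we get for large $k$
\[
 T_1\ge(\kappa/R)^2T_1=(\kappa^2/R^4)^{2^{n-1}}
 \ge(\log m)^{-2^{n+1}}\ge m^{-1/4}=1/k .
\]
Thus $r_0\ge\kappa/k$, while $e=C/k^2\le r_0/100$. By (\ref{deriv}),
every realization of $\vf$ lies in $\Phi_\La$ with $\La=m^{q+5}$.

Given a small $\e$, take the largest $k$ such that $m^{q+5}\le1/\e$.
Then $\e<r_0/2$ and $\log k\ge c\log(1/\e)$. Proposition \ref{lower}
gives $N_g(\e,1/\e)\ge\frac14(k/3)^{n/2}$, which is (\ref{low1}). \qed

We turn to payoffs with a fixed Lipschitz constant. Here a corner in
the generator changes the order of the cost.

\begin{thm}\label{corner}
{\rm (Complexity for $1$-Lipschitz Payoffs)} Assume (H1), and let $\e$
be sufficiently small.
\begin{itemize}
\item[1)] If (H2) holds, then $N_g(\e,1)\le\e^{-C}$.
\item[2)] If (H3) holds, then
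\begin{equation}\label{low2}
 \exp\Big\{c\,\frac{\log^2(1/\e)}{\log\log(1/\e)}\Big\}\le N_g(\e,1)
 \le\exp\Big\{C\,\frac{\log^2(1/\e)}{\log\log(1/\e)}\Big\}.
\end{equation}
\item[3)] If (H3) holds, then for each integer $l\ge1$ there is
$c_l>0$ with the following property. For every $\e\le c_l$ there is an
integer $D\le1/\e$ such that the lower bound in (\ref{low2}), with
$c=c_l$, already holds on the class of payoffs
\[
 \vf=F\big(B_{1/D}-B_0,\dots,B_1-B_{1-1/D}\big),
\]
where $F$ is $C^\infty$ and $\|F^{(i)}\|\le1/2$ for $0\le i\le l$.
\end{itemize}
\end{thm}

{\it Proof.} The upper bounds are in Proposition \ref{upper}. The
payoffs in 3) belong to $\Phi_1$, so it suffices to prove 3).

We use Case II of Section 4, with $k$ large. Let $n$ be the largest
even integer not exceeding $\log m/(4\log\log m)$, and set
\[
 T_j\dfnn\frac1n,\qquad
 a_j\dfnn m^{-l(q+5)}\Big(\frac{\kappa}{R\sqrt n}\Big)^{n-j}.
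\]
For large $k$ we have $1\le R\sqrt n/\kappa\le\log m$ and
$n/\kappa\le\log m$. Hence $a=a_n=m^{-l(q+5)}$, condition
(\ref{match}) holds, and
\[
 r_0=\kappa a_1/n\ge a(\log m)^{-n}\ge a/k .
\]
On the other hand $e=C(a/k^2+a^2)\le r_0/100$. The half-blocks form
the uniform grid with $D=2nm$ intervals. By (\ref{deriv}), for
$0\le i\le l$ and large $k$,
\[
 \|F^{(i)}\|\le C_i\,Ra\,\big(m^{q+4}\sqrt n\,\big)^l\le1/2 .
\]

Given a small $\e$, take the largest $k$ such that $a/k>2\e$. Then
$\e<r_0/2$ and $D\le1/\e$, and $\log k$ is at least a positive
multiple of $\log(1/\e)$, depending on $l$. By Proposition
\ref{lower}, the cost is at least $\frac14(k/3)^{n/2}$. In view of the
choice of $n$, this is the asserted bound. \qed

Finally, we restate Theorem \ref{corner}-3) for partial differential
equations. Fix $\mu>0$. Given $D\ge1$ and a bounded smooth function
$F:\hR^D\to\hR$, consider the Hamilton-Jacobi-Bellman equation
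\begin{equation}\label{HJB}
 \partial_tu+\tfrac12\partial^2_{x_i}u+\mu|\partial_{x_i}u|=0
 \quad\hbox{for }\tfrac{i-1}D<t<\tfrac iD,\ \ 1\le i\le D,
 \qquad u(1,\cdot)=F .
\end{equation}
It is solved backward, one interval at a time, and its solution is the
value function of a control problem with drift bounded by $\mu$.

\begin{cor}
Let $l\ge1$. There is no constant $C$ for which the following holds:
for all $D\ge1$ and $\e\in(0,1]$, some randomized algorithm computes
$u(0,0)$ with error at most $\e$ and probability at least $2/3$, using
$C(D/\e)^C$ evaluations of $F$, whenever $F$ and its derivatives up to
order $l$ are bounded by $1$ in the Euclidean operator norm.
\end{cor}

{\it Proof.} Take $d=1$ and $g(z)=\mu|z|$. The nonlinear Feynman-Kac
formula \cite[\S4]{EPQ}, applied on each interval, gives
$u(0,0)=\cE^g[\vf]$ with $\vf$ as in Theorem \ref{corner}-3). An
evaluation of $F$ is an evaluation of $\vf$ at a polygonal path. A
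bound on a derivative with respect to the maximum norm implies the
same bound with respect to the Euclidean norm. Since $D\le1/\e$ in
Theorem \ref{corner}-3), a cost of $C(D/\e)^C$ would contradict that
theorem. \qed

\begin{rem}{\rm The lower bounds concern the worst case over payoffs
that are known only through evaluations. They do not exclude fast
methods for a particular payoff. Equation (\ref{HJB}) is degenerate,
and our construction depends on this, because the payoff must remember
past increments exactly. We do not decide whether
$\partial_tu+\frac12\Delta u+\mu|\nabla u|=0$ can be solved at a cost
polynomial in the dimension and in $1/\e$. Nor do we classify
generators that depend on $(t,\omega,y)$. \qed}
\end{rem}

\end{document}
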